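\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={7in,10in},centering]{geometry}
\allowdisplaybreaks
\newtheorem{assum}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exam}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vl}{\underline v}
\newcommand{\vh}{\bar v}

\begin{document}

\title{Learning by Consuming with Private Priors:\\ Optimal Leases and the Exact Reach of the First-Order Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A buyer privately learns the value of a divisible good while consuming it. His state follows a diffusion, so what he expects to learn depends on his private starting point. We determine exactly when the first-order approach to dynamic mechanism design solves the seller's problem. Measure the state so that its volatility is one. Under regularity conditions, the approach is valid if and only if the drift is concave wherever consumption is efficient. For a Bayesian buyer with Brownian signals, this says that his posterior is never positively skewed there. When the condition holds, we construct the optimal mechanism. It is a menu of leases whose terms respond to the buyer's reported experience, and no menu of try-and-decide contracts or other nonlinear tariffs is optimal. When the condition fails, even at one point, the profit of all mechanisms is bounded away from the first-order value. The same concavity criterion governs repeated sales with exogenous learning.
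\end{abstract}

\section{Introduction}

What a consumer learns from trying a good depends on what he already believes about it. A driver who is almost sure that a car suits him is unlikely to change his mind during a lease, while an undecided driver may change it a great deal. The same is true of a firm that tries a software package and of a student who starts a course. Bayes' rule ties a buyer's private information today to the distribution of his private information tomorrow.

Guo, He and Liu (2022) study the sale of a divisible good to a buyer who learns by consuming. In their two-stage model the news is independent of the initial type, and a menu of \emph{try-and-decide} contracts is optimal. They leave open the case in which the news depends on the type as well as on consumption. The obstacle is a general one in dynamic mechanism design. The standard method, called the \emph{first-order approach}, solves a relaxed problem with local incentive constraints only, and then checks the remaining constraints. The check succeeds in several well-known examples. But Battaglini and Lamba (2019) show that with Markov chains it fails generically when interaction is frequent.

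For which learning processes does the approach work, and what contract does it deliver? We answer both questions in a model with continuous consumption. The buyer's private state $Z$ starts at his type and follows $dZ_t=\mu(t,Z_t)\,dt+dW_t$, where $t$ is cumulative consumption. The seller may communicate with him at every instant and may randomize.

Our main result, Theorem~\ref{thm}, says that under regularity conditions \emph{the first-order approach is valid if and only if $\mu(t,\cdot)$ is concave on the states at which it is efficient to keep consuming}. The type distribution enters only through the usual hazard rate assumption. If the buyer learns a fixed value from Brownian signals, $\mu_{zz}$ is the third central moment of his posterior. The approach therefore works when the main risk is an unpleasant surprise, and fails when it is a pleasant one. Gaussian learning lies on the border between the two cases.

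Under concavity we construct the optimal mechanism. The buyer selects a lease, which specifies an advance payment, a rent and a fee for early termination. The rent and the fee depend on an index that moves with his reports. Of two buyers with the same type and the same current belief, the one with the better past experience is served longer. This dependence on history is essential: no menu of nonlinear tariffs, and hence no menu of try-and-decide contracts, is optimal.

To see why concavity matters, note that the relaxed solution restricts consumption according to a weight on information rents, and that this weight grows at rate $\mu_z$. If $\mu$ is concave, a high report slows the growth and earns more future consumption. A buyer whose state really is high values this most, so it can be sold to him. If $\mu$ is locally convex, the additional consumption goes to those who report a low state. They value it least, and no payments can keep the others from imitating them.

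There are two technical difficulties. For necessity we must rule out every payment rule, and also every sequence of mechanisms that approaches the relaxed value. We derive an incentive inequality that contains no payments and is continuous in the allocation, and we violate it with a short lie. For sufficiency we must price reports near the free boundary of a degenerate stopping problem. We do so without any smoothness of that boundary.

The paper belongs to the literature on dynamic screening that begins with Baron and Besanko (1984), Courty and Li (2000) and Es\H o and Szentes (2007). Pavan, Segal and Toikka (2014) give the general envelope formula. They characterize implementable \emph{allocation rules} by integral monotonicity (see Tian, 2026, for a recent extension), and show that monotonicity in all reports is sufficient. The positive half of our theorem follows that logic in continuous time. Our contribution is a condition on \emph{primitives} that is necessary as well as sufficient. Garrett, Pavan and Toikka (2018) derive properties of optimal contracts that do not depend on the first-order approach.

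The closest solved models impose separability. Kakade, Lobel and Nazerzadeh (2013) allow learning by consuming when experience evolves independently of the initial type. Bergemann and Strack (2015), from whom we take the use of stochastic flows, treat repeated sales in continuous time. In their model the value is a function of time, the initial type and the current level of a Brownian motion. With a nonlinear drift it depends on the whole Brownian path. Kruse and Strack (2015, 2019) characterize the stopping rules that tariffs can implement. Gan and Wu (2023) study trials offered by an informed seller, and Ozbek (2026) studies two-stage auctions with private priors. Our treatment of misreports as changes of drift follows Williams (2011), and the elimination of payments is in the spirit of Rochet (1987).

Section~\ref{sec:model} presents the model and Section~\ref{sec:relaxed} solves the relaxed problem. Section~\ref{sec:main} contains the main theorem and the optimal contract. Section~\ref{sec:disc} treats distortions and exogenous learning, and Section~\ref{sec:end} concludes. Proofs are in the Appendix.

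\section{The Model}\label{sec:model}

A seller has one unit of a divisible good, which she supplies at marginal cost $c$. She and the buyer are risk neutral, and his outside option is zero. His private type $v\in[\vl,\vh)$ has distribution $G$, whose density $g$ is continuous and positive on $[\vl,\vh]$. Write $h=(1-G)/g$.

After consuming $t\in[0,1]$ units, the buyer privately observes his state $Z_t$, where
\begin{equation}\label{state}
dZ_t=\mu(t,Z_t)\,dt+dW_t,\qquad Z_0=v,
\end{equation}
and $W$ is a standard Brownian motion.\footnote{Unit volatility is a choice of scale. A state $y$ with volatility $\sigma(t,y)>0$ is brought to this form by $z=\int^y d y'/\sigma(t,y')$. All assumptions refer to the scale $z$.} His value from consuming $\tau$ units is $\int_0^\tau u(t,Z_t)\,dt$. Subscripts $t,z,k$ on functions denote partial derivatives.

\begin{exam}[Bayesian learning]\label{ex}
The good has an unknown value $\theta$ per unit. Fix a distribution $\pi$ and let
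\[
\pi_{t,z}(d\theta)\ \propto\ e^{z\theta-t\theta^2/2}\,\pi(d\theta).
\]
Type $v$ has the prior $\pi_{0,v}$. By consuming he observes $Y_t=\theta t+B_t$, with $B$ a Brownian motion. His posterior is then $\pi_{t,Z_t}$, where $Z_t=v+Y_t$. Let $m(t,z)$ be the mean of $\pi_{t,z}$. By the innovation theorem (Liptser and Shiryaev, 2001), $Z$ satisfies \eqref{state}, and
\[
\mu=u=m.
\]
Here $m_z$ is the posterior variance and $m_{zz}$ is the posterior third central moment.
\end{exam}

\begin{assum}\label{as1}
The functions $\mu$ and $u$ are smooth on $I\times\R$, for an open interval $I\supset[0,1]$. On this set:
\begin{enumerate}
\item[(i)] $\mu_z,\mu_{zz},u_z,u_{zz}$ are bounded, and $\mu,u,\mu_t,u_t,\mu_{tz},u_{tz}$ are $O(1+|z|)$;
\item[(ii)] $u_z>0$, and there are $\eta>0$ and $z_-<z_+$ with $u\le c-\eta$ for $z\le z_-$ and $u\ge c+\eta$ for $z\ge z_+$;
\item[(iii)] at every point, $\partial_z^n\mu\ne0$ for some $n\ge2$.
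\end{enumerate}
\end{assum}

\begin{rmk}\label{rmk}
If $\mu$ is analytic in $z$, part (iii) only excludes an affine drift. In Example~\ref{ex} this is the Gaussian case, where the change in the posterior mean is independent of the type, as in Guo, He and Liu (2022). The example satisfies Assumption~\ref{as1} whenever $\pi$ has bounded support, or is strongly log-concave and not Gaussian, and $c$ is interior to the convex hull of its support.
\end{rmk}

The first-best surplus and the \emph{efficient region} are
\[
S(t,z)=\sup_{t\le\tau\le1}\E_{t,z}\int_t^\tau [u(s,Z_s)-c]\,ds,\qquad
\cE=\{(t,z)\in[0,1)\times\R:\ S(t,z)>0\},
\]
where $\tau$ ranges over stopping times. Since $S$ is nondecreasing in $z$, the region $\cE$ is an upper set in $z$.

\begin{assum}\label{as2}
The function $h$ is nonincreasing, and there are gains from trade at the top: $(0,\vh)\in\cE$.
\end{assum}

Both assumptions are maintained throughout.

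\subsection{The buyer's problem}

The buyer reports a type $r$ and then, as he consumes, the path of $W$. This is the same as reporting the path of his state. An \emph{allocation} is an adapted, right-continuous, nonincreasing process $a$ with values in $[0,1]$. It gives the probability $a_t$ that supply continues beyond $t$. Let $\cA$ be the set of allocations. A \emph{mechanism} measurably assigns to each $r$ an allocation $a(r)$ and a square-integrable total payment $P(r)$, both functions of the reported path.

The buyer can lie by adding a drift $\beta$ to the true increments. We let $W$ denote the reported path. For bounded progressive $\beta$, its law $\PP^\beta$ has density $L_1$, where $L_t=\exp(\int_0^t\beta\,dW-\frac12\int_0^t\beta^2ds)$. The true state solves $dZ^\beta_t=[\mu(t,Z^\beta_t)-\beta_t]dt+dW_t$ with $Z_0^\beta=v$, and the buyer's payoff is
\[
U(v;r,\beta)=\E^\beta\Big[\int_0^1a_t(r)\,u(t,Z_t^\beta)\,dt-P(r)\Big].
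\]
Put $U(v)=U(v;v,0)$. The mechanism is \emph{incentive compatible} (IC) if $U(v)\ge U(v;r,\beta)$ for all $v,r$ and all bounded adapted step processes $\beta$.

In any selling procedure, the buyer can fabricate such a path and act on it as type $r$ would. So every equilibrium outcome with square-integrable payments is an IC mechanism. The contract that we construct will also withstand arbitrary reporting strategies.

Write $\gamma=\mu_z$. The response of $Z_s$ to a change in $Z_t$ is $J_{t,s}=\exp\int_t^s\gamma(s',Z_{s'})\,ds'$. Under allocation $a$, the marginal value of a higher state is
\[
D^a_t=\E\Big[\int_t^1a_s\,u_z(s,Z_s)J_{t,s}\,ds\ \Big|\ \mathcal F_t\Big].
\]

\begin{lem}\label{lem:ic}
Every IC mechanism has the following properties.
\begin{enumerate}
\item[(i)] $U$ is Lipschitz, and $U'(v)=D_0^{a(v)}$ for almost every $v$.
\item[(ii)] For each $v$ and each bounded progressive $\beta$, the allocation $a=a(v)$ satisfies
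\begin{equation}\label{Lambda}
\Lambda_v(a,\beta):=\E^\beta\int_0^1\Big\{\beta_tD_t^a+a_t\big[u(t,Z_t^\beta)-u(t,Z_t)\big]\Big\}dt\ \le\ 0 .
\end{equation}
\end{enumerate}
\end{lem}

Part (i) is the usual envelope formula. In part (ii), $\Lambda_v$ is the gain from the lie $\beta$, expressed without reference to payments.

\subsection{The seller's problem}

The seller's problem is
\[
\text{Problem (O)}:\qquad \Pi=\sup\int\E\Big[P(v)-c\int_0^1a_t(v)\,dt\Big]dG(v),
\]
over IC mechanisms with $U\ge0$. Define the \emph{index} $k$ and the \emph{virtual value} $\varphi$ by
\begin{equation}\label{index}
k_t=\log h(v)+\int_0^t\gamma(s,Z_s)\,ds,\qquad \varphi(t,z,k)=u(t,z)-c-e^ku_z(t,z).
\end{equation}
Let $X_t=(t,Z_t,k_t)$. By Lemma~\ref{lem:ic}(i) and integration by parts, profit equals expected virtual surplus less $U(\vl)$. Hence $\Pi\le\bar\Pi$, where
\[
\text{Problem (O-R)}:\qquad \bar\Pi=\int\Big[\max_{a\in\cA}\E\int_0^1a_t\,\varphi(X_t)\,dt\Big]dG(v).
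\]
We say that \emph{the first-order approach is valid} if $\Pi=\bar\Pi$.

\section{The solution to Problem (O-R)}\label{sec:relaxed}

The process $X$ is Markov, with generator $\cL=\partial_t+\mu\,\partial_z+\frac12\partial_z^2+\gamma\,\partial_k$. For a starting point $x=(t,z,k)$, let
\[
V(x)=\sup_{t\le\tau\le1}\E_x\int_t^\tau\varphi(X_s)\,ds,\qquad \cC=\{V>0\},\qquad \tau^*=\inf\{s\ge t:X_s\notin\cC\}.
\]
Since $V\le S$, we have $\cC\subset\cE\times\R$. Call type $v$ \emph{served} if $(0,v,\log h(v))\in\cC$. The central object of our analysis is the marginal information rent
\[
D(x)=\E_x\int_t^{\tau^*}u_z(s,Z_s)J_{t,s}\,ds .
\]
It is positive on $\cC$, zero elsewhere, and at most a constant times $1-t$.

\begin{lem}\label{lem:relaxed}
The allocation $a^*_t=\one\{t<\tau^*\}$ solves Problem (O-R), and it is the unique solution for every served type. The function $D$ is nonincreasing in $k$. On the open set $\cC$ it is smooth and satisfies
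\begin{equation}\label{pde}
D_t+(\mu D)_z+\tfrac12D_{zz}+\gamma D_k+u_z=0 .
\end{equation}
\end{lem}

The next result says that the index always matters, and that it is not determined by the current state.

\begin{lem}\label{lem:strict}
\begin{enumerate}
\item[(i)] On $\cC$, the function $D$ is strictly decreasing in $k$. In particular, $\{D_k<0\}$ is open and dense in $\cC$.
\item[(ii)] For a served type, the occupation measure $\nu(\cdot)=\E\int_0^{\tau^*}\one\{X_t\in\cdot\}\,dt$ has a smooth density on $\cC\cap\{t>0\}$.
\end{enumerate}
\end{lem}

\section{The solution to Problem (O)}\label{sec:main}

\subsection{When the relaxed solution is optimal}

\begin{thm}\label{thm}
\begin{enumerate}
\item[(i)] Suppose that $\mu_{zz}\le0$ and $u_{zz}\le0$ on $\cE$. Then $\Pi=\bar\Pi$, and the menu of leases in Section~\ref{sec:lease} solves Problem (O).
\item[(ii)] Suppose that $\mu_{zz}>0$ at some point of $\cE$. Then $\Pi<\bar\Pi$. Moreover, there is $v_0<\vh$ such that no IC mechanism gives any type $v>v_0$ the allocation $a^*$.
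\end{enumerate}
Thus, if $u$ is concave in $z$, or if $u=\mu$, the first-order approach is valid if and only if $\mu_{zz}\le0$ on $\cE$.
\end{thm}

The last sentence covers every model in which the value is the state, $u=z$. It also covers Bayesian learning.

\begin{cor}\label{cor}
In Example~\ref{ex}, the first-order approach is valid if and only if the posterior has a nonpositive third central moment whenever it is efficient to continue consuming.
\end{cor}

\subsection{Sketch of the proof}

Suppose that the buyer reports the state $r_t$ while his true state is $Z_t$, and eventually returns to the truth. The index then moves at rate $\gamma(t,r_t)$. As long as all states between the report and the truth lie in $\cC$, It\^o's formula and \eqref{pde} turn his gain \eqref{Lambda} into
\begin{equation}\label{gain}
\E\int\!\!\int_{r_t}^{Z_t}\big[\gamma(t,r_t)-\gamma(t,y)\big]\,D_k(t,y,k_t)\,dy\,dt .
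\end{equation}
Since $D_k\le0$, the gain is nonpositive if $\gamma$ is nonincreasing in the state. The remaining work for part (i) concerns lies that cross the boundary of $\cC$.

If $\gamma$ is strictly increasing near some point of $\cE$, a short lie at that point makes \eqref{gain} positive. The point is reached with positive probability, because types near $\vh$ are served almost efficiently. This is why the criterion involves $\cE$, which does not depend on $G$. Finally, \eqref{Lambda} is a closed constraint on a compact set of allocations, and it excludes the unique relaxed solution. This gives the strict gap.

\subsection{Implementation}\label{sec:lease}

In this subsection, assume that $\mu_{zz}\le0$ and $u_{zz}\le0$ on $\cE$.

\begin{lem}\label{lem:concave}
The set $\cC$ is an upper set in $z$, and it contains every $(t,z,k)$ with $t<1$ and $z\ge z_++e^k$. The function $D$ is continuous on $[0,1]\times\R^2$.
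\end{lem}

Fix the reference state $\bar z=z_++h(\vl)e^{\sup|\gamma|}$, and define
\[
\Phi(t,z,k)=\int_{\bar z}^zD(t,y,k)\,dy,\qquad U^*(v)=\int_{\vl}^vD(0,y,\log h(y))\,dy .
\]
The \emph{lease} labeled $r\in[\vl,\vh)$ has the following terms.
\begin{itemize}
\item The buyer pays $p(r)=\Phi(0,r,\log h(r))-U^*(r)$ in advance. The index starts at $\log h(r)$.
\item While he consumes, he announces states $r_t$ with $(t,r_t,k_t)\in\cC$. The index moves by $dk_t=\gamma(t,r_t)\,dt$, and he pays rent at rate $f(t,r_t,k_t)$, where\footnote{If he consumes the whole unit, the total rent is understood as $\liminf_{t\uparrow1}\int_0^tf\,ds$. Under truthful play the limit exists.}
\begin{equation}\label{rent}
f(t,r,k)=\big[u+\mu D+\tfrac12D_z\big](t,\bar z,k)+\int_{\bar z}^r\big[\gamma(t,r)-\gamma(t,y)\big]D_k(t,y,k)\,dy .
\end{equation}
\item He may quit at any $t$ by paying the fee $Q(t,k_t)$, where $Q(t,k)=\int_{-\infty}^{\bar z}D(t,y,k)\,dy$. The fee is finite and nonnegative, and it is zero at $t=1$.
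\end{itemize}
Announcements may form any progressive process. They need not be continuous or look like a diffusion.

\begin{prop}\label{prop:lease}
It is optimal for type $v$ to select lease $v$, announce $r_t=Z_t$, and quit at $\tau^*$. His payoff is $U^*(v)$, and the seller earns $\bar\Pi$.
\end{prop}

Could the seller do without the announcements? A \emph{tariff} is a function $T:[0,1]\to\R\cup\{+\infty\}$; the buyer chooses when to stop and pays $T(\tau)$. Two-part tariffs, free trials and try-and-decide contracts are all of this form.

\begin{prop}\label{prop:tariff}
No tariff induces a served type to stop at $\tau^*$. Hence no menu of tariffs solves Problem (O).
\end{prop}

\subsection{Illustrative examples}\label{sec:examples}

We give two instances of Example~\ref{ex}. The claims are verified in the Appendix.

\emph{Skewed priors.} Let $\pi$ have a density proportional to $e^{-\psi}$, where $\psi$ is smooth and $\psi''$ is nonconstant and bounded below by a positive number. If $\psi''$ is nondecreasing, the left tail is the heavier one, and the leases are optimal for every $c$ and $G$ that satisfy Assumption~\ref{as2}. If $\psi''$ is nonincreasing, the first-order approach fails for every such $c$ and $G$. For any $\eps>0$, the functions $\psi=\theta^2/2+\eps e^{\theta}$ and $\psi=\theta^2/2+\eps e^{-\theta}$ give one case each.

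\emph{A good that either fits or does not.} Let $\pi$ be uniform on $\{0,1\}$ and let $c\in(0,1)$. Then $v$ is the buyer's initial log odds and $m$ is his belief that $\theta=1$. Put
\[
c^*=\sup_{0<\tau\le1}\frac{\E_{0,0}\int_0^\tau m(t,Z_t)\,dt}{\E_{0,0}\,\tau}\ \in\ (\tfrac12,1).
\]
This is the finite-horizon Gittins index of the belief $\frac12$. The first-order approach is valid if and only if $c\ge c^*$. So the leases are optimal for goods that are expensive to supply, while the approach fails for every $c\le\frac12$.

\section{Discussions}\label{sec:disc}

\subsection{Monotonicity and distortion}

Under the conditions of Theorem~\ref{thm}(i), compare two state paths, one of which is everywhere above the other. The higher path starts with a weakly lower index. Its index also grows weakly more slowly for as long as the lower path is served. Since $\cC$ is an upper set in $z$ and a lower set in $k$, the higher path is served at least as long. In particular, given the same shocks $W$, a higher type consumes weakly more. Also, $\cC\subset\cE\times\R$ implies that consumption never exceeds its efficient level. These two conclusions of Guo, He and Liu (2022) thus survive type-dependent learning, although the form of their contract does not.

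\subsection{Learning without consuming}

The criterion is not special to stopping problems. In the \emph{repeated sales model}, $t$ is calendar time and $Z$ evolves whether or not the buyer consumes. An allocation is then any progressive process with values in $[0,1]$. This is the leading problem of Bergemann and Strack (2015), now with a nonlinear drift. Every state can be reached, so the condition applies everywhere.

\begin{prop}\label{prop:repeat}
In the repeated sales model, if $\mu_{zz}\le0$ and $u_{zz}\le0$ on $[0,1]\times\R$, then $\Pi=\bar\Pi$, and it is optimal to supply exactly when $\varphi(X_t)>0$. If $\mu_{zz}>0$ at some point of $[0,1]\times\R$, then $\Pi<\bar\Pi$.
\end{prop}

For diffusions, then, frequent interaction does not by itself defeat the first-order approach, in contrast to the generic failure found by Battaglini and Lamba (2019). The approach works for an infinite-dimensional family of nonseparable processes, and one inequality identifies them.

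\section{Concluding Remarks}\label{sec:end}

We have given a necessary and sufficient condition for the first-order approach in dynamic screening with a diffusion state. Under Bayesian learning, the condition is that the posterior is not positively skewed while consumption is efficient. When it holds, the optimal way to sell the good is a lease whose terms depend on the buyer's reported experience.

When the condition fails, we have shown that the relaxed value cannot even be approached, but we have not found the optimal mechanism. That problem remains open, as does the case of a buyer whose information cannot be summarized by a single state.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Baron, D. and D. Besanko (1984). Regulation and information in a continuing relationship. \emph{Information Economics and Policy} 1, 267--302.
\item Battaglini, M. and R. Lamba (2019). Optimal dynamic contracting: The first-order approach and beyond. \emph{Theoretical Economics} 14, 1435--1482.
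\item Bergemann, D. and P. Strack (2015). Dynamic revenue maximization: A continuous time approach. \emph{Journal of Economic Theory} 159, 819--853.
\item Courty, P. and H. Li (2000). Sequential screening. \emph{Review of Economic Studies} 67, 697--717.
\item De Angelis, T. and G. Stabile (2019). On Lipschitz continuous optimal stopping boundaries. \emph{SIAM Journal on Control and Optimization} 57, 402--436.
\item Es\H o, P. and B. Szentes (2007). Optimal information disclosure in auctions and the handicap auction. \emph{Review of Economic Studies} 74, 705--731.
\item Gan, T. and N. Wu (2023). From doubt to devotion: Trials and learning-based pricing. arXiv:2311.00846.
\item Garrett, D., A. Pavan and J. Toikka (2018). Robust predictions in dynamic screening. Working paper.
\item Guo, H., W. He and B. Liu (2022). Learning by consuming: Optimal pricing with endogenous information provision. arXiv:2209.01453.
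\item H\"ormander, L. (1967). Hypoelliptic second order differential equations. \emph{Acta Mathematica} 119, 147--171.
\item Ishii, H. (1995). On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions. \emph{Funkcialaj Ekvacioj} 38, 101--120.
\item Kakade, S., I. Lobel and H. Nazerzadeh (2013). Optimal dynamic mechanism design and the virtual-pivot mechanism. \emph{Operations Research} 61, 837--854.
\item Kruse, T. and P. Strack (2015). Optimal stopping with private information. \emph{Journal of Economic Theory} 159, 702--727.
\item Kruse, T. and P. Strack (2019). An inverse optimal stopping problem for diffusion processes. \emph{Mathematics of Operations Research} 44, 423--439.
\item Liptser, R. and A. Shiryaev (2001). \emph{Statistics of Random Processes I}, 2nd ed. Springer.
\item Ozbek, K. (2026). Auction design with private priors and costly learning. arXiv:2611.04643.
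\item Pavan, A., I. Segal and J. Toikka (2014). Dynamic mechanism design: A Myersonian approach. \emph{Econometrica} 82, 601--653.
\item Peskir, G. (2022). Weak solutions in the sense of Schwartz to Dynkin's characteristic operator equation. Research Report No.~1, Probability and Statistics Group, Manchester.
\item Peskir, G. and A. Shiryaev (2006). \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser.
\item Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16, 191--200.
\item Tian, G. (2026). A theory of dynamic mechanism design with endogenous information and hidden actions. arXiv:2611.05692.
\item Williams, N. (2011). Persistent private information. \emph{Econometrica} 79, 1233--1275.
\end{list}}

\appendix
\section{Appendix}

The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

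\subsection{Proof of Lemma \ref{lem:ic}}

(i) We have $U(v)=\max_rU(v;r,0)$. Each $U(\cdot\,;r,0)$ has the uniformly bounded derivative $\E\int_0^1a_t(r)u_z(t,Z_t)J_{0,t}\,dt$. So $U$ is Lipschitz, and wherever it is differentiable, its derivative equals this expression at $r=v$.

(ii) A bounded progressive $\beta$ is a limit in measure of uniformly bounded step processes. The densities and the states converge in $L^2$, so the IC inequality extends to $\beta$. Let $\xi=\int_0^1a_tu(t,Z_t)\,dt-P(v)$. Then
\begin{equation}\label{diff}
0\ge U(v;v,\beta)-U(v)=\E[(L_1-1)\xi]+\E^\beta\int_0^1a_t[u(t,Z_t^\beta)-u(t,Z_t)]\,dt .
\end{equation}
Replace $\beta$ by $\eps\beta$. At $\eps=0$, the derivative of $L_1$ in $L^2$ is $\int_0^1\beta\,dW$, and that of $Z_t^{\eps\beta}$ is $-\int_0^t\beta_sJ_{s,t}\,ds$. The right side of \eqref{diff} is maximal at $\eps=0$, so
\[
\E\Big[\xi\int_0^1\beta\,dW\Big]=\E\int_0^1\beta_sD_s^a\,ds .
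\]
By continuity, this identity holds for all square-integrable progressive integrands. Apply it to $L_s\beta_s$. Since $L_1-1=\int_0^1L\beta\,dW$, we get $\E[(L_1-1)\xi]=\E^\beta\int_0^1\beta_sD_s^a\,ds$. Substituting in \eqref{diff} gives \eqref{Lambda}. \qed

\subsection{Preparatory results}

In this and the next two subsections we allow slightly negative starting times, as Assumption~\ref{as1} permits. Thus $t=0$ is an interior time.

\emph{Regularity.} We use two published results; see Peskir (2022) for this route to smoothness.
\begin{enumerate}
\item[(R1)] A continuous viscosity solution of a linear degenerate elliptic equation, with smooth coefficients and a continuous right side, is a solution in the sense of distributions (Ishii, 1995).
\item[(R2)] Let $\mathsf V_0,\mathsf V_1$ be smooth vector fields that, with their iterated brackets, span the space at each point, and let $b$ be a smooth function. If $w$ is a distribution and $(\frac12\mathsf V_1^2+\mathsf V_0+b)w$ is smooth on an open set, then $w$ is smooth there (H\"ormander, 1967).
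\end{enumerate}
Suppose that $w$ and $\ell$ are continuous on an open set, and that $w(X_s)+\int^s\ell(X)$ is a local martingale, from every starting point, until $X$ leaves the set. It\^o's formula for test functions shows that $w$ is a viscosity solution of $\cL w=-\ell$, so (R1) applies.

Take $\mathsf V_1=\partial_z$ and $\mathsf V_0=\pm(\partial_t+\mu\partial_z+\gamma\partial_k)$. Bracketing $\mathsf V_0$ with $\mathsf V_1$ $n$ times gives $\pm(\partial_z^n\mu\,\partial_z+\partial_z^{n+1}\mu\,\partial_k)$. By Assumption~\ref{as1}(iii), (R2) applies to $\cL$, to $\cL+\gamma$ and to the adjoint $\cL^*$.

\emph{Estimates.} We compare changes in payoffs with expected durations, as De Angelis and Stabile (2019) do. Drive the processes from all starting points by one Brownian motion $B$, indexed by elapsed time. For a stopping time $\sigma\le1-t\le2$ of $B$, put $M=\sup_{s\le\sigma}|B_s|$. Doob's, Cauchy--Schwarz and Chebyshev's inequalities give, in turn,
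\begin{equation}\label{doob}
\E M^2\le4\E\sigma,\qquad \E[\sigma M]\le3\E\sigma,\qquad \E[\sigma\one\{M\le4\}]\ge\tfrac12\E\sigma .
\end{equation}
Write $F(x,\sigma)=\E_x\int_t^{t+\sigma}\varphi(X_s)\,ds$ and $R(x,\sigma)=\E_x\int_t^{t+\sigma}u_zJ_{t,s}\,ds$. Then $R$ does not depend on $k$, and $F$ is affine in $e^k$ with slope $-R$.

\begin{lem}\label{lem:est}
For $x=(t,z,k)$ and $x'=(t',z',k')$ in a bounded set, and $\sigma'=\min\{\sigma,1-t'\}$:
\begin{enumerate}
\item[(i)] $\kappa\E\sigma\le R(x,\sigma)\le C\E\sigma$.
\item[(ii)] $|F(x,\sigma)-F(x',\sigma')|\le C|x-x'|$. If $t'$ is bounded away from $1$, the bound improves to $C|x-x'|\,\E\sigma$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] $V$ and $S$ are locally Lipschitz, and $S-Ce^k\le V\le S$. There is $z_0$ such that $S(t,z)=0$ whenever $z\le z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Gronwall's inequality, $|Z|\le C(1+M)$ up to elapsed time $\sigma$. Also $J$ is bounded above and away from zero. So $u_zJ\le C$ always, and $u_zJ\ge\kappa$ on $\{M\le4\}$. With \eqref{doob} this gives (i).

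Gronwall's inequality also bounds the distance between the two processes by $C|x-x'|(1+M)$ up to elapsed time $\sigma'$. The indices stay bounded, so $\varphi_z$ and $\varphi_k$ are bounded, and $|\varphi|+|\varphi_t|\le C(1+M)$. Since $\sigma-\sigma'\le|t-t'|$,
\[
|F(x,\sigma)-F(x',\sigma')|\le C|x-x'|\ \E\big[(1+M)(\sigma+\one\{\sigma>1-t'\})\big].
\]
Part (ii) follows from \eqref{doob} and $\one\{\sigma>1-t'\}\le\sigma/(1-t')$.

Part (ii) makes $V$ locally Lipschitz, and the same argument with $0$ in place of $e^k$ applies to $S$. The bounds on $V$ hold because $R$ is bounded. Finally, let $\zeta$ solve $\dot\zeta=\mu(s,\zeta)$ from $(t,z)$. Then $|Z-\zeta|\le CM$, with $C$ independent of $(t,z)$, and $\sup_s\zeta_s\to-\infty$ uniformly in $t$ as $z\to-\infty$. Given $N>0$, for all low enough $z$ we therefore have
\[
u-c\le-\eta+C(Z-z_-)^+\le-\eta+C(M-N)^+\le-\eta+CM^2/N .
\]
The expected surplus is at most $(-\eta+8C/N)\E\sigma$, which is nonpositive for large $N$.
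\end{proof}

\subsection{Proof of Lemma \ref{lem:relaxed}}

Since $V$ is continuous, the general theory of optimal stopping applies (Peskir and Shiryaev, 2006, Section 2). The process $V(X_s)+\int_t^s\varphi(X)$ is a supermartingale, it is a martingale up to $\tau^*$, and $\tau^*$ is the smallest optimal stopping time. Any $a\in\cA$ is the uniform mixture of the stopping times $\tau_y=\inf\{s:a_s\le y\}\wedge1$, $y\in(0,1)$. Hence $a^*$ is optimal in $\cA$.

By (R1) and (R2), $V$ is smooth on $\cC$ and $\cL V=-\varphi$ there. As a supremum of affine functions, $V$ is convex in $K=e^k$, and $-R(x,\sigma)$ is a subgradient for every optimal $\sigma$. In particular $-D$ is a subgradient, so $D$ is nonincreasing in $k$. On $\cC$ the subgradient is unique, and $V_k=-e^kD$. Differentiating $\cL V=-\varphi$ in $k$ gives $\cL(e^kD)=-e^ku_z$, which is \eqref{pde}.

If $x\in\cC$, every optimal stopping time is at least $\tau^*$ and has the same value of $R$. Since $u_zJ>0$, it equals $\tau^*$. If $a$ is optimal, almost every $\tau_y$ is optimal, so $a=a^*$. \qed

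\subsection{Proof of Lemma \ref{lem:strict}}

(i) Take $x=(t,z,k)$ and $x'=(t,z,k')$ in $\cC$ with $k<k'$. The processes $X$ and $X'$ have the same state, and their indices differ by $k'-k$. Their exit times satisfy $t<\tau'\le\tau^*$. By Lemma~\ref{lem:est}(iii), $\PP(\tau'<1)>0$. It suffices to show that $\tau^*>\tau'$ on this event.

Fix a path with $\tau'<1$. The point $X'_{\tau'}$ is a limit of points $x_n\in\cC$. Let $\sigma_n$ be optimal at $x_n$, so that $F(x_n,\sigma_n)>0$ and $\E\sigma_n>0$. Lower the index of $x_n$ by $k'-k$. By Lemma~\ref{lem:est}(i), the payoff from $\sigma_n$ rises by at least $\kappa\E\sigma_n$. The shifted points converge to $X_{\tau'}$, so Lemma~\ref{lem:est}(ii) gives
\[
V(X_{\tau'})\ge(\kappa-o(1))\,\E\sigma_n>0
\]
for large $n$. Thus $X_{\tau'}\in\cC$ and $\tau^*>\tau'$.

(ii) If $w$ is smooth with compact support in $\cC\cap\{t>0\}$, It\^o's formula gives $\int\cL w\,d\nu=0$. Hence $\cL^*\nu=0$ on this set, and (R2) applies. \qed

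\subsection{Proof of Lemma \ref{lem:concave}}

Let $x=(t,z,k)$ lie in a bounded set, and let $\delta\in[0,1]$. Start $X'$ at $(t,z+\delta,k)$, and stop it at the time $\tau^*$ that is optimal for $x$. We have $\kappa\delta\le Z'_s-Z_s\le C\delta$. Before $\tau^*$, the half-line above $Z_s$ lies in $\cE$, where $\gamma$ and $u_z$ are nonincreasing in $z$. Hence $k'_s\le k_s$ and
\[
\varphi(X'_s)-\varphi(X_s)\ge u(s,Z'_s)-u(s,Z_s)\ge\kappa\delta\,\one\{M\le4\}.
\]
By \eqref{doob} and Lemma~\ref{lem:est}(i),
\begin{equation}\label{slope}
V(t,z+\delta,k)\ge V(x)+\kappa\delta D(x).
\end{equation}
So $\cC$ is an upper set in $z$.

Let $t<1$. A point where the flow payoff is positive has positive value, since one can continue until the flow reaches zero. Thus $(t,z)\in\cE$ for $z\ge z_+$. Concavity of $u$ on this half-line gives $\varphi\ge\eta+(z-z_+-e^k)u_z$. Hence $\varphi>0$, and $(t,z,k)\in\cC$, when $z\ge z_++e^k$.

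The function $D$ is continuous on $\cC$ and at $t=1$. Suppose that $x\notin\cC$, $t<1$, $x_n\to x$ and $D(x_n)\ge d>0$. Passing to the limit in \eqref{slope} gives $V(t,z+\delta,k)\ge\kappa d\delta$. The supermartingale property, $V\ge0$ and the local Lipschitz continuity of $V$ then imply, for small $s>0$,
\[
0=V(x)\ge\E V(X_{t+s})-Cs\ge\kappa d\,\E\big[(Z_{t+s}-z)\one\{0\le Z_{t+s}-z\le1\}\big]-Cs .
\]
The last expectation is asymptotic to $\sqrt{s/2\pi}$, which is a contradiction. So $D(x_n)\to0=D(x)$. \qed

\subsection{Proof of Proposition \ref{prop:lease} and Theorem \ref{thm}(i)}

The fee $Q$ is finite by Lemma~\ref{lem:est}(iii). Under any strategy, $e^{k_t}\le h(\vl)e^{\sup|\gamma|}$. So $(t,z,k_t)\in\cC$ whenever $z\ge\bar z$ and $t<1$. Fix a lease, announcements $(r_t)$ and a quitting time $\tau$. Let $Z$ be the true state and $W$ the true shocks, and put
\[
N_t=\Phi(t,Z_t,k_t)+\int_0^t[u(s,Z_s)-f(s,r_s,k_s)]\,ds .
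\]

\emph{Step 1: a bound for every strategy.} We claim that
\begin{equation}\label{super}
N_t\le N_0+\int_0^tD(s,Z_s,k_s)\,dW_s\qquad\text{for } t\le\tau,\ t<1 .
\end{equation}
Let $\rho$ be a smooth convex function that vanishes on $[0,\eps]$ and has slope one on $[2\eps,\infty)$. Then $|\rho(D)-D|\le2\eps$ and $|\rho(D)-D\rho'(D)|\le2\eps$. Since $D$ is continuous, and smooth where it is positive, $\rho(D)$ is smooth for $t<1$. So is $\Phi^\eps=\int_{\bar z}^z\rho(D)\,dy$.

Fix $t$, $k$ and an admissible announcement $r$, and let
\[
\Gamma(z)=\Phi^\eps_t+\mu\Phi^\eps_z+\tfrac12\Phi^\eps_{zz}+\gamma(t,r)\Phi^\eps_k+u .
\]
By \eqref{pde},
\[
\Gamma'(y)=\rho'(D)\,\omega(y)+\Big[(1-\rho'(D))u_z+\tfrac12\rho''(D)D_z^2\Big]+\gamma\big[\rho(D)-D\rho'(D)\big],
\]
where $\omega(y)=[\gamma(t,r)-\gamma(t,y)]D_k(t,y,k)$, and products with $\rho'$ or $\rho''$ are zero outside $\cC$.

Take $n>|\bar z|$ and consider $t\le1-1/n$ and $|z|\le n$. The index stays in a compact set. So for small $\eps$ we have $D>2\eps$ at all states in $[\bar z,n]$. We integrate the three terms of $\Gamma'$ from $\bar z$ to $z$.
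\begin{itemize}
\item On $\cC$, concavity of $\mu$ and $D_k\le0$ give $\omega\ge0$ below $r$ and $\omega\le0$ above $r$. Since $0\le\rho'\le1$, we get $\int_{\bar z}^z\rho'\omega\le\int_{\bar z}^r\rho'\omega\le\int_{\bar z}^r\omega$.
\item The second term is nonnegative and vanishes on $[\bar z,n]$. Its integral from $\bar z$ to $z$ is therefore nonpositive.
\item The third term contributes $O(\eps)$.
\end{itemize}
Also, $\Gamma(\bar z)$ differs from the first term of \eqref{rent} by $O(\eps)$. Hence $\Gamma(z)\le f(t,r,k)+C_n\eps$, with $C_n$ independent of $r$. Apply It\^o's formula to $\Phi^\eps(t,Z_t,k_t)$, stopped when $|Z|\ge n$ or $t=1-1/n$. Letting $\eps\to0$ and then $n\to\infty$ proves \eqref{super}.

Since $D\ge0$, we have $-Q(t,k)\le\Phi(t,z,k)$. Both sides tend to zero as $t\to1$. So the buyer's realized payoff, before the advance payment, is at most $N_0+\int_0^\tau D\,dW$. As $D$ is bounded, its expectation is at most $N_0=\Phi(0,v,k_0)$.

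\emph{Step 2: truthful play attains the bound.} Let $r_t=Z_t$ and $\tau=\tau^*$. Before $\tau^*$, the segment between $Z_t$ and $\bar z$ lies in $\cC$, so $\Phi$ is smooth near $X_t$. The computation of Step 1, with $\rho(D)$ replaced by $D$, gives $\Gamma(Z_t)=f(t,Z_t,k_t)$. Thus \eqref{super} is an equality for $t<\tau^*$, and also in the limit $t\uparrow\tau^*$. At $\tau^*$, the function $D$ vanishes at all states below $Z_{\tau^*}$, so $\Phi=-Q$. The bound is attained.

\emph{Step 3: the choice of lease.} By Steps 1 and 2, the value of lease $r$ to type $v$ is
\[
\Phi(0,v,\log h(r))-p(r)=U^*(r)+\int_r^vD(0,y,\log h(r))\,dy .
\]
Since $h$ is nonincreasing and $D$ is nonincreasing in $k$, this is at most
\[
U^*(r)+\int_r^vD(0,y,\log h(y))\,dy=U^*(v),
\]
with equality at $r=v$. Also $U^*\ge0$ and $U^*(\vl)=0$.

Truthful play defines a mechanism with allocation $a^*$ and total payment $\int_0^{\tau^*}u\,dt-U^*(v)-\int_0^{\tau^*}D\,dW$, which is square integrable. Each deviation $(r,\beta)$ is a strategy in the menu of leases, so the mechanism is IC. Its profit is $\bar\Pi$ by Lemmas~\ref{lem:ic} and~\ref{lem:relaxed}. \qed

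\subsection{Proof of Theorem \ref{thm}(ii)}

\emph{Step 1: high types reach the convex region.} Since $\cE$ is relatively open, we can pick $(t_1,z_1)\in\cE$ with $t_1>0$ and $\mu_{zz}(t_1,z_1)>0$. The set $\cE$ is an upper set in $z$, and it contains $(0,\vh)$ and $[0,1)\times[z_+,\infty)$. It therefore contains the graph of a continuous path from $(0,\vh)$ to $(t_1,z_1)$: rise quickly, stay high, and descend quickly.

On a small tube around this graph, $S$ is bounded away from zero. As $v\to\vh$ we have $h(v)\to0$, so $e^{k_t}\to0$ uniformly. By Lemma~\ref{lem:est}(iii), there is $v_0<\vh$ such that every type $v>v_0$ starts inside the tube, and $X$ stays in $\cC$ while $Z$ stays in the tube. The state does so until $t_1$ with positive probability, by Girsanov's theorem and the full support of Wiener measure.

Fix $v>v_0$. We have shown that $\nu(\cC\cap\{\mu_{zz}>0\})>0$. By Lemma~\ref{lem:strict}, there is a closed cube $\mathcal B\subset\cC\cap\{t>0\}$ on which $\mu_{zz}\ge\kappa$, $D_k\le-\kappa$, and the density of $\nu$ is positive. Let $3\delta$ be its half-width, and let $\mathcal B_0$ be the concentric cube of half-width $\delta$. For some $t_0$, the event
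\[
A=\{\tau^*>t_0,\ X_{t_0}\in\mathcal B_0\}
\]
has positive probability.

\emph{Step 2: a profitable lie.} For small $\eps>0$, put $\Delta_t=(\eps-|t-t_0-\eps|)^+$ and
\[
\beta_t=\one_A\big[\mu(t,Z_t+\Delta_t)-\mu(t,Z_t)-\dot\Delta_t\big].
\]
This process is progressive, bounded uniformly in $\eps$, and zero outside $[t_0,t_0+2\eps]$. Here $Z$ is the reported state, and the true state is $Z^\beta=Z+\one_A\Delta$. Under $\PP^\beta$ the two are driven by the same Brownian motion, with drifts $\mu(t,Z_t)+\beta_t$ and $\mu(t,Z_t^\beta)$.

On $A$, let $\sigma$ be the first time after $t_0$ at which $|Z_t-Z_{t_0}|=\delta$, capped at $t_0+2\eps$. For small $\eps$, the segment from $(t,Z_t,k_t)$ to $(t,Z^\beta_t,k_t)$ stays in $\mathcal B$ on $[t_0,\sigma]$. On that interval $a_t^*=1$ and $D_t^{a^*}=D(X_t)$. Let
\[
\Psi_t=\int_{Z_t}^{Z_t^\beta}D(t,y,k_t)\,dy .
\]
By It\^o's formula and \eqref{pde}, the drift of $\Psi$ under $\PP^\beta$ is
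\begin{align*}
&\int_{Z_t}^{Z_t^\beta}\Big[D_t+(\mu D)_z+\tfrac12D_{zz}+\gamma(t,Z_t)D_k\Big]dy-\beta_tD(X_t)\\
&\qquad=H_t-\big[u(t,Z_t^\beta)-u(t,Z_t)\big]-\beta_tD(X_t),
\end{align*}
where
\[
H_t=\int_{Z_t}^{Z_t^\beta}[\gamma(t,Z_t)-\gamma(t,y)]D_k(t,y,k_t)\,dy\ \ge\ \kappa\Delta_t^2 .
\]
Since $\Psi_{t_0}=0$, the part of $\Lambda_v(a^*,\beta)$ that accrues up to $\sigma$ equals $\E^\beta[\one_A(\int_{t_0}^\sigma H_t\,dt-\Psi_\sigma)]$. If $\sigma=t_0+2\eps$, then $\Psi_\sigma=0$ and nothing accrues afterwards. The drift of $Z$ is bounded before $\sigma$, so $\PP^\beta(\sigma<t_0+2\eps\mid A)\le Ce^{-\kappa/\eps}$. On this exceptional event, $\Psi_\sigma$ and the remaining integrand are bounded. As $\PP^\beta(A)=\PP(A)$,
\[
\Lambda_v(a^*,\beta)\ge\PP(A)\big(\kappa\eps^3-Ce^{-\kappa/\eps}\big)>0
\]
for small $\eps$. By Lemma~\ref{lem:ic}(ii), no IC mechanism gives type $v$ the allocation $a^*$.

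\emph{Step 3: the gap.} The set $\cA$ is convex, closed and bounded in $L^2(dt\otimes\PP)$, and hence weakly compact. Both $\Lambda_v(\cdot,\beta)$ and virtual surplus are continuous linear functionals on this space. So virtual surplus attains a maximum on $\{a\in\cA:\Lambda_v(a,\beta)\le0\}$. This set excludes the unique relaxed solution. There is therefore $\lambda(v)>0$ such that every IC mechanism loses at least $\lambda(v)$ of virtual surplus on type $v$.

Suppose that the profits of a sequence of feasible mechanisms converge to $\bar\Pi$. Their nonnegative losses then converge to zero in $L^1(G)$, and along a subsequence for almost every $v$. This contradicts $\lambda(v)>0$ on $(v_0,\vh)$. \qed

\subsection{Proof of Proposition \ref{prop:tariff}}

Suppose that $\tau^*$ is a best response of a served type to the tariff $T$, with an integrable payment. By Lemma~\ref{lem:strict}(ii), there is $t\in(0,1)$ such that $\PP(\tau^*>t)>0$ and $(Z_t,k_t)$ has a density on $\{\tau^*>t\}$. The buyer's continuation value under the tariff is
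\[
w(z)=\sup_\sigma\E_{t,z}\Big[\int_t^{t+\sigma}u(s,Z_s)\,ds-T(t+\sigma)\Big],
\]
where $\sigma$ ranges over stopping times of the Brownian increments after $t$ that have an integrable payment. For each $\sigma$, the expectation has the derivative $R(x,\sigma)\le C$ in $z$. So the supremum can be taken over a countable family.

Almost surely on $\{\tau^*>t\}$, the continuation of $\tau^*$ attains $w(Z_t)$. Otherwise, switching to one member of the family on an event of positive probability would be profitable. In particular, $w$ is finite and Lipschitz. It is then differentiable at $Z_t$ almost surely, and the envelope theorem gives
\[
w'(Z_t)=D(t,Z_t,k_t)\qquad\text{on }\{\tau^*>t\}.
\]
By Lemma~\ref{lem:strict}(i), this equation allows at most one value of $k_t$ for each $Z_t$. That contradicts the existence of a density.

Finally, $\Pi=\bar\Pi$ and Lemma~\ref{lem:relaxed} imply that an optimal mechanism gives $a^*$ to almost every served type. All types near $\vh$ are served, so no menu of tariffs is optimal. \qed

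\subsection{Proof of Proposition \ref{prop:repeat}}

Lemma~\ref{lem:ic} holds with the same proof. Put $a^*(x)=\one\{\varphi(x)>0\}$ and redefine
\[
D(x)=\E_x\int_t^1a^*(X_s)\,u_zJ_{t,s}\,ds ,
\]
which is nonincreasing in $k$. The closed set $\Sigma=\{\varphi=0\}$ is Lebesgue null, since $\varphi_k<0$. As in Lemma~\ref{lem:strict}(ii), the occupation measure of $X$ has a density, so $X$ spends no time in $\Sigma$. Hence $a^*(X_t)$ is the unique relaxed solution, and $D$ is continuous by dominated convergence.

Approximate $a^*$ from below by continuous functions of $\varphi$, and apply (R1) to the corresponding versions of $e^kD$. In the limit,
\begin{equation}\label{pde2}
\cL D+\gamma D+a^*u_z=0
\end{equation}
in the sense of distributions for $t<1$. By (R2), $D$ is smooth off $\Sigma$.

\emph{Necessity.} The good is supplied at $s$ when $(u-c)/(u_zJ_{t,s})>e^k$. This ratio is continuous in $s$. It is negative when $Z_s=z_-$, and at least some constant $K_0>0$ when $Z_s=z_+$. With positive probability, $Z$ visits both levels before time $1$. So $D$ is strictly decreasing in $k$ for $e^k<K_0$ and $t<1$.

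Types near $\vh$ always have $e^{k_t}<K_0$, and they spend positive expected time in $\{\mu_{zz}>0\}$. We can thus choose a cube $\mathcal B$, disjoint from $\Sigma$, on which $\mu_{zz}\ge\kappa$, $D_k\le-\kappa$ and the occupation density is positive. On $\mathcal B$ the allocation $a^*$ is constant. Steps 2 and 3 of the proof of Theorem~\ref{thm}(ii) apply, with \eqref{pde2} in place of \eqref{pde} and $a^*u$ in place of $u$.

\emph{Sufficiency.} Now $\varphi_z>0$, and $\varphi$ changes sign between $z_-$ and $z_++e^k$. So $\Sigma$ is the graph of a smooth function $z=b(t,k)$. Locally uniformly in $x$, for $\delta\in(0,1)$,
\[
0\le D(t,z,k)-D(t,z,k+\delta)\le C\,\E_x\int_t^1\one\{0<Z_s-b(s,k_s)\le C\delta\}\,ds\le C\delta .
\]
The last step is the occupation time formula: $Z_s-b(s,k_s)$ has unit volatility, and its expected local times are bounded by Tanaka's formula. Thus $D_k$ is locally bounded, and it is continuous off $\Sigma$. With $\Phi$ defined as before, $\Phi_z$ and $\Phi_k$ are continuous.

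In the sense of distributions,
\[
\Phi_t+\mu\Phi_z+\tfrac12\Phi_{zz}=\big[\mu D+\tfrac12D_z\big](t,\bar z,k)-\int_{\bar z}^z(\gamma D_k+a^*u_z)\,dy ,
\]
because the two sides agree near $\bar z$ and have the same $z$-derivative by \eqref{pde2}. So $\Phi_t+\frac12\Phi_{zz}$ is continuous. This operator commutes with mollification, and hence It\^o's formula holds for $\Phi$.

Let the buyer announce any states $r_t$, move the index as before, and supply $a^*(t,r_t,k_t)$. Under announcement $r$ and true state $z$, the drift of $\Phi$ plus his flow value is an absolutely continuous function of $z$. Its derivative is
\[
[\gamma(t,r)-\gamma(t,z)]D_k+[a^*(t,r,k)-a^*(t,z,k)]u_z ,
\]
which is nonnegative for $z<r$ and nonpositive for $z>r$. Charge as rent the value of this function at $z=r$. Then \eqref{super} holds with the flow value $a^*u$, and it is an equality for truthful announcements. The rest of the proof of Proposition~\ref{prop:lease} applies with $\tau=1$. \qed

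\subsection{Proof of the claims in Remark \ref{rmk} and Section \ref{sec:examples}}

\emph{Assumption \ref{as1}.} The derivative $\partial_z^nm$ is the cumulant of order $n+1$ of $\pi_{t,z}$. For each $n\ge1$ it is bounded for $t$ near $[0,1]$. This is clear with bounded support, and it follows from Gaussian concentration when $\pi$ is strongly log-concave. With $m_t=-mm_z-\frac12m_{zz}$, we obtain (i). As $z\to\pm\infty$, $m$ tends monotonically to the endpoints of the support, which gives (ii). Finally, $m$ is analytic in $z$. If (iii) failed, some $m(t,\cdot)$ would be affine, and $\pi$ would be Gaussian.

\emph{Skewed priors.} We use a classical sign argument. The posterior density is proportional to $e^{-\tilde\psi}$, where $\tilde\psi=\psi+t\theta^2/2-z\theta$. If $\psi''$ is nondecreasing, then $\tilde\psi'$ is convex. The quadratic
\[
q(\theta)=(\theta-m)^2-\frac{m_{zz}}{m_z}(\theta-m)-m_z
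\]
has two real roots and is orthogonal to all affine functions under $\pi_{t,z}$. Subtract from $\tilde\psi'$ the affine function that agrees with it at these roots. By convexity, the difference has weakly the same sign as $q$. Integration by parts gives
\[
0\le\int\tilde\psi'q\,d\pi_{t,z}=\int q'\,d\pi_{t,z}=-m_{zz}/m_z .
\]
So $m_{zz}\le0$ everywhere. If $\psi''$ is nonincreasing, the same argument gives $m_{zz}\ge0$. By Assumption~\ref{as1}(iii), $m_{zz}$ is then positive somewhere in $\cE$. Corollary~\ref{cor} gives both claims.

\emph{Two values.} Here $m_{zz}=m(1-m)(1-2m)$, so the approach is valid if and only if $m\ge\frac12$ on $\cE$. The belief follows the time-homogeneous equation $dm=m(1-m)\,dW$. As a function of time and belief, first-best surplus is therefore nonincreasing in time. It is also continuous and nondecreasing in the belief. The condition thus reduces to $S(0,0)=0$, which is $c\ge c^*$.

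Stopping at $t=\frac12$ if $m<\frac12$, and at $t=1$ otherwise, shows that $c^*>\frac12$. By \eqref{doob}, $\E\int_0^\tau(1-m)\,dt\ge\kappa\E\tau$ for every $\tau$, so $c^*<1$. \qed

\end{document}
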